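\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lie}{\mathfrak{g}}

\newenvironment{proof}{\par\noindent{Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{Nilpotent groups of class two and the multiplicative groups
of left braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

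\maketitle

\noindent Keywords: Yang--Baxter equation, brace, radical ring,
nilpotent group, asymmetric product\\

\begin{abstract}
A new class of two-sided braces is constructed from bilinear forms
on the integral group rings of abelian groups, and their
multiplicative groups are determined. It follows that, for every
nilpotent group $G$ of class two, there is a free abelian group $F$
such that $G\times F$ is the multiplicative group of a two-sided
brace. The factor $F$ cannot be omitted: a subgroup of the rational
Heisenberg group is exhibited that is not the multiplicative group
of any left brace. Another subgroup, obtained from an asymmetric
product, is the multiplicative group of a left brace but not of a
two-sided brace. In particular, two problems stated in
\cite{CedoSurvey} and \cite{V19} are answered in the negative.
\end{abstract}

\section{Introduction}

Every involutive non-degenerate set-theoretic solution of the
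Yang--Baxter equation (YBE) has an associated permutation group
\cite{ESS}. The groups arising in this way are the multiplicative
groups of left braces \cite{R07,CJOComm,BCJ}. They include the
adjoint groups of Jacobson radical rings, which correspond to
two-sided braces. Deciding which groups occur is the first step of
the approach to the classification of solutions proposed in
\cite{CJR}. A finite group of this kind is solvable \cite{ESS}, but
some finite $p$-groups do not occur \cite{B16}.

All abelian groups occur, so the first case to examine is that of
nilpotent groups of class two. The aim of this paper is to solve the
following two problems. They come from the survey \cite{CedoSurvey}
and they are Problems 32 and 33 in the arXiv version of \cite{V19}.
Is every nilpotent group of class two the multiplicative group of a
left brace? Is every such group the multiplicative group of a
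two-sided brace?

These problems go back to Ault and Watters \cite{AW}, who showed
that many groups of class two, among them all the finitely generated
ones, are adjoint groups of rings $R$ with $R^3=0$. Hales and Passi
\cite{HP} enlarged this list and proved that such a ring does not
always exist. Their obstruction concerns only rings with $R^3=0$, so
it excludes neither other radical rings nor left braces. Recent work
has given positive results for finite groups. After the partial
results of \cite{CO25}, it was proved in \cite{MBJ} that a finite
solvable group whose Sylow subgroups have class at most two is the
multiplicative group of a left brace. To our knowledge, both
problems have remained open for infinite groups.

Our starting point is an idea used by Ced\'o and Okni\'nski in
\cite[Section 4]{CO24} to study simple solutions of the YBE. They
extend a non-additive function of two variables on an abelian group
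$A$ to a bilinear form on the free abelian group with basis $A$, and
they use this form to deform the addition of a left brace, by means
of the asymmetric product of \cite{CCS}. We apply the same
linearization to the cocycle of a central extension, and later we
use a deformation of the addition to separate the two problems.

In Section \ref{construction} we construct a two-sided brace from
any nilpotent group $G$ of class two. We prove that its
multiplicative group is $G\times F$, where $F$ is free abelian
(Theorem \ref{stable}). Thus both problems have a positive answer up
to a free abelian direct factor, with no hypothesis on $G$.

In Section \ref{structure} we prepare the negative results, which
need different arguments. We show that a left brace is left
nilpotent if its multiplicative group is torsion-free, of class at
most two and of finite rank, and we relate its addition to the Lie
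algebra of this group.

In Section \ref{examples} we construct two torsion-free groups $G_1$
and $G_2$ of class two and of rank three, the least possible rank.
The group $G_1$ is the multiplicative group of a subbrace of an
asymmetric product, but not of any two-sided brace (Theorem
\ref{nottwosided}). The group $G_2$ is not the multiplicative group
of any left brace. More precisely, for a free abelian group $F$, the
group $G_2\times F$ is the multiplicative group of a left brace if
and only if $F$ has infinite rank (Theorem \ref{nobrace}). Hence the
answer to both problems is negative.

\section{Preliminaries}\label{prelim}

A left brace consists of an abelian group $(B,+)$ and a group
$(B,\circ)$ on the same set, related by the identity
$a\circ(b+c)+a=a\circ b+a\circ c$. We call $(B,\circ)$ the
multiplicative group. It has neutral element $0$, and it acts on
$(B,+)$ by the automorphisms $\lambda_a(b)=a\circ b-a$. Put $B^1=B$,
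and let $B^{i+1}$ be the additive subgroup generated by all
$\lambda_a(b)-b$ with $a\in B$ and $b\in B^i$. If $B^n=0$ for some
$n$, then $B$ is called left nilpotent. If the two operations
coincide, then $B$ is called trivial.

A ring $R$, not necessarily unital, is radical if it is a group
under $a\circ b=a+b+ab$. Then $(R,+,\circ)$ is a left brace, and the
left braces of this form are exactly the two-sided braces
\cite{R07}. Such a brace is left nilpotent if and only if the ring
$R$ is nilpotent.

We need the asymmetric product of \cite{CCS} only for trivial braces
$T$ and $S$. Let $\alpha\colon S\longrightarrow\Aut(T)$ be a
homomorphism, and let $b\colon T\times T\longrightarrow S$ be a
symmetric bilinear form that is invariant under every $\alpha_s$.
Then $T\times S$ is a left brace with the operations
\begin{align*}
(t,s)\oplus(t',s')&=(t+t',\,s+s'+b(t,t')),\\
(t,s)\circ(t',s')&=(t+\alpha_s(t'),\,s+s').
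\end{align*}

We recall the Mal'cev correspondence, see \cite[Chapters 9 and
10]{Kh}. A torsion-free nilpotent group $G$ embeds in a uniquely
divisible nilpotent group $G^{\Q}$, each element of which has a
positive power in $G$. There are a Lie algebra $\lie$ over $\Q$ and
mutually inverse bijections $\log\colon G^{\Q}\longrightarrow\lie$
and $\exp\colon\lie\longrightarrow G^{\Q}$. If the class of $G$ is
at most two, then
$$\exp(\xi)\exp(\eta)=\exp(\xi+\eta+\tfrac12[\xi,\eta]).$$
If $I$ is a nilpotent associative $\Q$-algebra, then every
homomorphism $\rho\colon G\longrightarrow 1+I$ extends to $G^{\Q}$,
and $\rho(\exp\xi)=\exp(L_\xi)$ for a homomorphism of Lie algebras
$\lie\longrightarrow I$, $\xi\mapsto L_\xi$. The rank of $G$ is
$\dim\lie$. If it is finite, then some finitely generated subgroup
of $G$ contains a positive power of every element of $G$.

If $u$ is a nilpotent element of a $\Q$-algebra, $n\geq1$ and
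$v=(1+u)^n-1$, then
\begin{equation}\label{root}
u=\sum_{i\geq1}\binom{1/n}{i}v^i,
\end{equation}
where the sum is finite. For a prime $p$, we write $\Z_{(p)}$ for
the ring of rational numbers with denominator prime to $p$.

Free abelian groups will be recognized by the following theorem of
Stepr\=ans \cite{St}.

\begin{lemma}\label{norm}
Let $K$ be an abelian group, written multiplicatively, and let
$\nu\colon K\longrightarrow[0,\infty)$ satisfy
$\nu(uv)\leq\nu(u)+\nu(v)$ and $\nu(u^n)=|n|\nu(u)$, for all
$u,v\in K$ and $n\in\Z$. If there exists $r>0$ such that
$\nu(u)\geq r$ for all $u\neq1$, then $K$ is free abelian.
\end{lemma}

In particular, every additive group of bounded integer-valued
functions on a set is free abelian (N\"obeling's theorem).

\section{New two-sided braces from groups of class
two}\label{construction}

Let $G$ be a nilpotent group of class at most two. Let $C$ be its
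center and let $A=G/C$, both written additively. We identify $G$
with $A\times C$, with the product
$$(x,s)(y,t)=(x+y,\,s+t+j(x,y)),$$
where $j\colon A\times A\longrightarrow C$ is a $2$-cocycle with
$j(0,x)=j(x,0)=0$. The commutator map $\omega(x,y)=j(x,y)-j(y,x)$ is
bilinear, although $j$ need not be.

Let $H=\Z[A]$ be the group ring of $A$. Its elements are written as
$f=\sum_{x\in A}f(x)e_x$, where $e_xe_y=e_{x+y}$. Following
\cite[Section 4]{CO24}, we replace $j$ by the bilinear form
$$b\colon H\times H\longrightarrow C,\qquad
b(f,h)=\sum_{x,y\in A}f(x)h(y)j(x,y).$$
Our form is not symmetric, and it will deform the product of $H$
instead of the sum. Put $\eps(f)=\sum_x f(x)\in\Z$ and
$\delta(f)=\sum_x f(x)x\in A$. Then $\eps$ is a ring homomorphism,
and
\begin{align}
\delta(fh)&=\eps(h)\delta(f)+\eps(f)\delta(h),\label{delta}\\
b(f,h)-b(h,f)&=\omega(\delta(f),\delta(h)),\label{skew}
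\end{align}
for all $f,h\in H$. By (\ref{delta}),
$$S_A=\{f\in H\mid\eps(f)=1,\ \delta(f)=0\}$$
is a multiplicative monoid. Let $F_A$ be its group of fractions. So
$F_A$ consists of the symbols $f/h$ with $f,h\in S_A$, and
$f/h=f'/h'$ if and only if $kfh'=kf'h$ for some $k\in S_A$.

\begin{theorem}\label{ring}
There exists a two-sided brace whose multiplicative group is a
product $GU$, where $G$ is embedded as a subgroup, $U$ is a central
subgroup, $G\cap U=C$ and $U/C\cong F_A$.
\end{theorem}

\begin{proof}
On the additive group $\Lambda=H\times C$ define
$$(f,s)(h,t)=(fh,\;\eps(h)s+\eps(f)t+b(f,h)).$$
This product is bilinear. The elements $(e_x,s)$ generate
$(\Lambda,+)$ and they multiply like the elements $(x,s)$ of $G$.
Hence $\Lambda$ is an associative ring with identity $(e_0,0)$, and
we may regard $G$ as a group of units of $\Lambda$. We apply $\eps$
and $\delta$ to elements of $\Lambda$ through their first component.
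Note that
\begin{equation}\label{shift}
(f,s)(e_0,t)=(f,s+t)\quad\mbox{whenever }\eps(f)=1.
\end{equation}

By (\ref{skew}), $\Sigma=S_A\times C$ is a central multiplicative
submonoid of $\Lambda$. Consider the localization
$\Sigma^{-1}\Lambda$. The map $\eps$ extends to a ring homomorphism
$\Sigma^{-1}\Lambda\longrightarrow\Z$. Let $R$ be its kernel, and
let
$$U=\{\sigma'\sigma^{-1}\mid\sigma,\sigma'\in\Sigma\},$$
a central group of units that contains the image of $C$.

Suppose that the image of $g=(e_x,t)\in G$ lies in $U$. Then
$\sigma g=\sigma'$ for some $\sigma,\sigma'\in\Sigma$, and
(\ref{delta}) gives $x=0$. If the image of $g$ is $1$, then
$\sigma g=\sigma$ for some $\sigma\in\Sigma$, and (\ref{shift}) also
gives $t=0$. Thus $G$ embeds in $\Sigma^{-1}\Lambda$ and
$G\cap U=C$.

An element of $1+R$ has the form $\mu\sigma^{-1}$, where
$\mu\in\Lambda$, $\eps(\mu)=1$ and $\sigma\in\Sigma$. For
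$g=(e_{\delta(\mu)},0)$ we have $g^{-1}\mu\in\Sigma$, by
(\ref{delta}). Hence $1+R=GU$. In particular $1+R$ is a group, so
$R$ is a radical ring and $(R,\circ)\cong GU$.

Finally, $(f,s)(h,t)^{-1}\mapsto f/h$ is a well-defined homomorphism
from $U$ onto $F_A$ that is trivial on $C$. If $f/h=1$, then $kf=kh$
for some $k\in S_A$. By (\ref{shift}), the elements $(k,0)(f,s)$ and
$(k,0)(h,t)$ then differ by a factor from $C$. Therefore the kernel
is $C$.
\end{proof}

It remains to determine the group $F_A$.

\begin{proposition}\label{free}
For every abelian group $A$, the group $F_A$ is free abelian.
\end{proposition}

\begin{proof}
Let $T$ be the torsion subgroup of $A$. By a character we mean a
homomorphism to $\C^*$. A character of a subgroup of $T$ is called
$p$-primary if all its values have order a power of the prime $p$,
and primary if it is $p$-primary for some $p$. Let $\mathcal X$ be
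the set of characters of $A$ whose restriction to $T$ is primary.

Any finite subset of $S_A$ lies in $\Z[A_0]$ for a finitely
generated subgroup $A_0=T_0\oplus\Z^n$ of $A$, where
$T_0=A_0\cap T$. A character of $A_0$ that is $p$-primary on $T_0$
extends to an element of $\mathcal X$. Indeed, by divisibility, its
restriction to $T_0$ extends to a $p$-primary character of $T$. This
gives a character of $A_0+T$, which extends to $A$.

We identify $\Z[A_0]$ with $\Z[T_0][X_1^{\pm1},\dots,X_n^{\pm1}]$.
For $f\in\Z[A_0]$ and a character $\psi$ of $T_0$, let $f_\psi$ be
the Laurent polynomial obtained by applying $\psi$ to the
coefficients. We write $f_1$ if $\psi$ is trivial. Suppose that
$\psi$ is $p$-primary. The field $\Q(\psi)$ generated by its values
has a unique prime $\mathfrak p$ above $p$, with residue field
$\F_p$, and all the values of $\psi$ are congruent to $1$ modulo
$\mathfrak p$. Hence, if $\eps(f)=1$, then
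\begin{equation}\label{reduction}
f_\psi\equiv f_1\not\equiv0\pmod{\mathfrak p}.
\end{equation}
In particular, $f_\psi\neq0$.

For $f\in S_A$ and $\chi\in\mathcal X$, let $\ord_\chi(f)$ be the
least $k\geq0$ such that
$$\sum_{x\in A}f(x)\chi(x)\ell(x)^k\neq0
\quad\mbox{for some }\ell\in\Hom(A,\C).$$
Choose $A_0$ with $f\in\Z[A_0]$. Let $\psi=\chi|_{T_0}$, and let
$\chi_i$ and $\ell_i$ be the values of $\chi$ and $\ell$ on the
basis of $\Z^n$. The numbers $\ell_i$ can be chosen arbitrarily, and
$$\sum_{x\in A}f(x)\chi(x)\exp(\ell(x))
=f_\psi(\chi_1\exp(\ell_1),\dots,\chi_n\exp(\ell_n)).$$
Therefore $\ord_\chi(f)$ is the multiplicity of $f_\psi$ at the
point $(\chi_1,\dots,\chi_n)$. Only finitely many Laurent
polynomials $f_\psi$ occur, and they are nonzero. So $\ord_\chi(f)$
is finite and bounded as a function of $\chi$. Moreover,
$\ord_\chi(fh)=\ord_\chi(f)+\ord_\chi(h)$. Thus
$$f/h\mapsto(\ord_\chi(f)-\ord_\chi(h))_{\chi\in\mathcal X}$$
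is a homomorphism from $F_A$ to the group of bounded functions
$\mathcal X\longrightarrow\Z$. Its image is free abelian by Lemma
\ref{norm}. Hence it is enough to show that its kernel $K$ is free
abelian.

Let $u=f/h\in K$, with $f,h\in\Z[A_0]$, and let $\psi$ be a
$p$-primary character of $T_0$. Then $f_\psi$ and $h_\psi$ have the
same multiplicity at every point of $(\C^*)^n$. So they have the
same irreducible factors in $\C[X_1^{\pm1},\dots,X_n^{\pm1}]$, with
the same exponents. This means that
$$f_\psi=c_\psi X^{m_\psi}h_\psi$$
for some $c_\psi\in\Q(\psi)^*$ and some monomial $X^{m_\psi}$. Since
$f,h\in S_A$, both $f_1$ and $h_1$ have value $1$ and zero gradient
at $(1,\dots,1)$. Hence $c_1=1$, $m_1=0$ and $f_1=h_1$. Now
(\ref{reduction}) shows that $c_\psi$ is a unit at $\mathfrak p$,
and reduction modulo $\mathfrak p$ gives $m_\psi=0$. Thus
\begin{equation}\label{constant}
f_\psi=c_\psi h_\psi.
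\end{equation}

For a primary character $\psi$ of $T$, put
$c_\psi(u)=c_{\psi|_{T_0}}$. This is the unique number $c$ such that
$\chi(f)=c\chi(h)$ for all characters $\chi$ of $A$ extending
$\psi$, so it does not depend on $A_0$ or on its decomposition. By
(\ref{reduction}) and (\ref{constant}), it depends only on $u$, and
it is multiplicative in $u$. For fixed $u$, the numbers $c_\psi(u)$
form a finite set of nonzero algebraic numbers. This set is stable
under Galois conjugation, because a conjugate of a primary character
is primary.

For every prime $q$, fix an extension $v_q$ of the $q$-adic
valuation to the field of algebraic numbers, with $v_q(q)=1$. Define
$$\nu(u)=\sup_{\psi,q}\ \max\bigl\{\,\bigl|\log|c_\psi(u)|\bigr|,\
|v_q(c_\psi(u))|\,\bigr\}.$$
Then $\nu$ is finite and subadditive, and $\nu(u^k)=|k|\nu(u)$. By
Lemma \ref{norm}, it is enough to prove that $\nu(u)<\frac12\log2$
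implies $u=1$.

Assume this inequality, and keep the notation of (\ref{constant}).
If $\psi$ is $p$-primary, then $v_p(c_\psi)=0$. For $q\neq p$ the
number $v_q(c_\psi)$ is an integer, since $q$ is unramified in
$\Q(\psi)$, and so it is also zero. The same holds for the
conjugates of $c_\psi$. Hence $c_\psi$ is an algebraic integer. As
$\Q(\psi)$ is abelian over $\Q$, the conjugates of $|c_\psi|^2$ are
the squared absolute values of the conjugates of $c_\psi$. They lie
in the interval $(\frac12,2)$. Thus all the conjugates of the
algebraic integer $|c_\psi|^2-1$ have absolute value less than $1$,
and therefore $|c_\psi|=1$.

Let $P$ be the Sylow $p$-subgroup of $T_0$, and let $f',h'\in\Z[P]$
be the images of $f,h$ under the projection $A_0\longrightarrow P$.
Since $\eps(h')=1$, the element $h'$ is a unit of the local ring
$\Z_{(p)}[P]$. Put $w=f'(h')^{-1}$. The characters of $P$ correspond
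to the $p$-primary characters $\psi$ of $T_0$, and evaluating
(\ref{constant}) at $(1,\dots,1)$ we get $\psi(w)=c_\psi$. The
orthogonality relations yield
$$|P|\,w(x)=\sum_\psi c_\psi\psi(-x),\qquad
\sum_{x\in P}w(x)^2=\frac1{|P|}\sum_\psi|c_\psi|^2=1.$$
The first equality shows that $w(x)\in\Z[1/p]\cap\Z_{(p)}=\Z$. The
second one, together with $\eps(w)=1$, then shows that $w=e_x$ for
some $x\in P$. Applying $\delta$ to $f'=e_xh'$ we get $x=0$. Hence
$f_\psi=h_\psi$ for every primary character $\psi$ of $T_0$.

Finally, let $\psi$ be a character of $T_0$ that is not primary.
Choose $x\in T_0$ such that the order $m>1$ of $\psi(x)$ is not a
prime power. The cyclotomic polynomial $\Phi_m$ satisfies
$\Phi_m(1)=1$. So $\eps(\Phi_m(e_x))=1$ and $\psi(\Phi_m(e_x))=0$.
Let $k_0$ be the product of these elements $\Phi_m(e_x)$, one for
each such $\psi$, and let $k=k_0e_{-\delta(k_0)}\in S_A$. Then
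$(kf)_\psi=(kh)_\psi$ for all characters $\psi$ of $T_0$. Hence
$kf=kh$, that is, $u=1$.
\end{proof}

The two preceding results combine as follows.

\begin{theorem}\label{stable}
Let $G$ be a nilpotent group of class at most two, and let $F$ be a
free abelian group whose rank is infinite and at least $|G/Z(G)|$.
Then $G\times F$ is the multiplicative group of a two-sided brace.
\end{theorem}

\begin{proof}
Consider the brace of Theorem \ref{ring}. By Proposition \ref{free},
$U=C\times F'$ for a subgroup $F'\cong F_A$. This subgroup is
central, $GF'=GU$, and $G\cap F'=C\cap F'$ is trivial. Hence
$GU\cong G\times F_A$. Since $|F_A|\leq\max\{|A|,\aleph_0\}$, we
have $F_A\times F\cong F$. So the direct product of this brace with
the trivial brace $F$ has the required multiplicative group.
\end{proof}

\begin{remark}
{\rm Some ingredients of these proofs are known in other contexts.
The ring $\Lambda$ is a form of the small group ring used in the
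isomorphism problem for integral group rings. The orthogonality
argument is that of Higman \cite{Hig} for units of finite order.
Lemma \ref{norm} was applied to multiplicative groups of algebraic
numbers in \cite{GHP}.}
\end{remark}

\begin{question}
Let $G$ be a nilpotent group of arbitrary class. Is there a free
abelian group $F$ such that $G\times F$ is the multiplicative group
of a left brace?
\end{question}

\section{Left braces with torsion-free multiplicative
group}\label{structure}

Throughout this section $B$ is a left brace whose multiplicative
group $G=(B,\circ)$ is torsion-free and nilpotent of class at most
two. Nothing is assumed about $(B,+)$.

Let $E=\Z e\oplus(B,+)$, where $e$ is a new free generator. For
$g\in G$, define $\rho(g)\in\End(E)$ by
$\rho(g)(ne+h)=ne+ng+\lambda_g(h)$. Then
\begin{equation}\label{action}
\rho(g)(e+h)=e+g\circ h,
\end{equation}
for all $g,h\in B$. The set $e+B$ generates $E$. So $\rho$ is an
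action of $G$ on $E$, which is simply transitive on $e+B$. For a
subgroup $\Gamma$ of $G$, the additive span $I_\Gamma$ of the
elements $\rho(g)-1$, $g\in\Gamma$, is a subring of $\End(E)$. We
have $I_G^{\,i}E=B^i$ for all $i\geq1$. Thus $B$ is left nilpotent
if and only if the ring $I_G$ is nilpotent.

\begin{lemma}\label{torsionfree}
If $\rho(g)-1$ is nilpotent for every $g\in G$, then $(B,+)$ is
torsion-free.
\end{lemma}

\begin{proof}
Let $g$ have finite additive order, and put $u=\rho(g)-1$. The
elements $u^i(g)$, $i\geq0$, generate a finite additive subgroup.
For $k\geq1$, this subgroup contains the multiplicative power
$$g^k=(\rho(g)^k-1)e=\sum_{i\geq1}\binom ki u^{i-1}(g).$$
Hence $g$ has finite order in $G$, and so $g=0$.
\end{proof}

\begin{lemma}\label{nil}
Let $u$ be an element of a commutative unital ring. Suppose that the
elements of $1+u\Z[u]$ are units and that they generate a group of
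finite torsion-free rank. Then $u$ is nilpotent.
\end{lemma}

\begin{proof}
Choose $\theta_1,\dots,\theta_r\in1+u\Z[u]$ such that every element
of $1+u\Z[u]$ has a positive power in the group that they generate.
Then all the elements of $1+u\Z[u]$ are units of the finitely
generated ring $S=\Z[u,\theta_1^{-1},\dots,\theta_r^{-1}]$. Let
$\mathfrak m$ be a maximal ideal of $S$. The field $S/\mathfrak m$
is finite, say with $q$ elements. Since $1-u^{q-1}$ is a unit, we
get $u\in\mathfrak m$. Thus $u$ lies in the Jacobson radical of $S$,
which is nil because $S$ is finitely generated.
\end{proof}

The next result is related to a theorem of Watters on radical rings
\cite{W} and to the nilpotency criteria for triply factorized groups
in \cite[Chapter 6]{AFG}. We give a direct proof.

\begin{proposition}\label{leftnilpotent}
If $G$ has finite rank, then $B$ is left nilpotent.
\end{proposition}

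\begin{proof}
Let $C$ be the center of $G$. The ring $I_C$ is commutative and it
commutes with $\rho(G)$. Let $\theta\in1+I_C$, and write
$\theta e=e+g_\theta$. By (\ref{action}),
$$\theta(e+h)=\theta\rho(h)e=\rho(h)\theta e=e+h\circ g_\theta,$$
for all $h\in B$. Hence $\theta$ permutes $e+B$, and so it is an
automorphism of $E$. The abelian group generated by $1+I_C$ acts
faithfully on $e+B$ by right translations. Therefore it embeds in
$G$, and it is torsion-free of finite rank. By Lemma \ref{nil},
applied in the ring generated by this group, $I_C$ is nil.

If $u\in I_C$ and $pu=0$ for a prime $p$, then
$(1+u)^{p^k}=1+u^{p^k}=1$ for large $k$, whence $u=0$. Thus $I_C$
embeds in $\Q\otimes I_C$. Choose a finitely generated subgroup
$C_0$ of $C$ with $C/C_0$ torsion. By (\ref{root}),
$\Q\otimes I_C=\Q\otimes I_{C_0}$. This algebra is generated by
finitely many commuting nilpotent elements. Hence $I_C$ is
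nilpotent.

Now let $\bar E=E/I_CE$, and let $\bar G$ be the image of $G$ in
$\Aut(\bar E)$. This is an abelian group of finite torsion-free
rank. Let $u=\bar g-1$ with $\bar g\in\bar G$, and let
$\theta\in1+u\Z[u]$. Then $\theta\bar e$ belongs to the image of
$e+B$, so $\theta\bar e=\bar h\bar e$ for some $\bar h\in\bar G$.
Both $\theta$ and $\bar h$ commute with $\bar G$, and $\bar G\bar e$
generates $\bar E$. Hence $\theta=\bar h\in\bar G$. By Lemma
\ref{nil}, $u$ is nilpotent.

Let $\Gamma$ be a finitely generated subgroup of $G$. The image of
$I_\Gamma$ in $\End(\bar E)$ is generated by finitely many commuting
nilpotent elements, so $I_\Gamma^{\,m}E\subseteq I_CE$ for some $m$.
It follows that $I_\Gamma^{\,mk}E\subseteq I_C^{\,k}E$ for all $k$,
and thus $I_\Gamma$ is nilpotent. In particular, Lemma
\ref{torsionfree} applies, and $E$ embeds in $\Q\otimes E$. Choose
$\Gamma$ containing a positive power of every element of $G$. By
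(\ref{root}), $I_G\subseteq\Q I_\Gamma$ in $\End(\Q\otimes E)$.
Therefore $I_G$ is nilpotent.
\end{proof}

Assume now that $B$ is left nilpotent, while the rank of $G$ is
arbitrary. By Lemma \ref{torsionfree}, $(B,+)$ embeds in
$V=\Q\otimes B$. The algebra $\Q I_G\subseteq\End(\Q e\oplus V)$ is
nilpotent. As recalled in Section \ref{prelim}, $\rho$ extends to
$G^{\Q}$, and $\rho(\exp\xi)=\exp(L_\xi)$ with $L_\xi\in\Q I_G$, for
all $\xi$ in the Lie algebra $\lie$ of $G$. The following properties
are algebraic counterparts of known facts on unipotent simply
transitive affine actions, see \cite{FGH}.

\begin{proposition}\label{polynomial}
Suppose that $B$ is left nilpotent.
\begin{enumerate}[(i)]
\item The map $G^{\Q}\longrightarrow e+V$, $g\mapsto\rho(g)e$, is
injective.
\item The map $\lie\longrightarrow V$, $\xi\mapsto L_\xi e$, is an
isomorphism of vector spaces.
\item For every $w\in V$ there is a polynomial $P(t)$ with
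coefficients in $\lie$ such that $\rho(\exp P(t))e=e+tw$, for all
$t\in\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $g\in G^{\Q}$ fixes $e$, then so does a positive power of $g$
that lies in $G$. This power is trivial by (\ref{action}), and hence
so is $g$. This proves (i). It also proves the injectivity in (ii),
because $L_\xi e=0$ implies $\exp(L_\xi)e=e$.

Let $V_i=\Q\otimes B^i$, so that $(\Q I_G)V_i\subseteq V_{i+1}$. For
$g\in B^i$ we have $(\rho(g)-1)e=g$, and the logarithmic series
gives $L_{\log g}e\equiv g$ modulo $V_{i+1}$. Since $V_i=0$ for
large $i$, the map in (ii) is surjective.

To prove (iii), we construct polynomials $P_i\in\lie[t]$ such that
$$e+tw-\exp(L_{P_i})e\in V_i[t].$$
Take $P_1=0$. Given $P_i$, use (ii) to write this difference as
$L_Qe$ with $Q\in\lie[t]$. Then, modulo $V_{i+1}[t]$,
$$\exp(L_{P_i})\exp(L_Q)e\equiv\exp(L_{P_i})(e+L_Qe)
\equiv\exp(L_{P_i})e+L_Qe=e+tw.$$
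So we may take $P_{i+1}=P_i+Q+\frac12[P_i,Q]$. For large $i$, the
polynomial $P_i$ is as required.
\end{proof}

\section{Examples of groups of class two and rank
three}\label{examples}

Let $N$ be the rational Heisenberg group, that is, the set $\Q^3$
with the product
$$(x,y,z)\circ(x',y',z')=(x+x',\,y+y',\,z+z'+yx').$$
Its Lie algebra is $\Q^3$ with
$[(x,y,s),(x',y',s')]=(0,0,yx'-xy')$, and
$$\log(x,y,z)=(x,\,y,\,z-\tfrac12xy).$$
The elements $a_1=(1,0,0)$ and $a_2=(0,1,0)$ generate the subgroup
$\Z^3$. Every subgroup of $N$ containing $\Z^3$ is torsion-free, of
class two and of rank three, and its center consists of its elements
of the form $(0,0,z)$. Both examples are subgroups of this kind. As
is usual for torsion-free abelian groups, they are made rigid by
conditions at infinitely many primes.

The first example comes from an asymmetric product. Consider the
trivial braces $T=\Q^2$ and $S=\Q$, with
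$$\alpha_y(x,z)=(x,z+yx),\qquad b((x,z),(x',z'))=2xx'.$$
Writing $(x,y,z)$ for $((x,z),y)$, we obtain a left brace $D$ with
multiplicative group $N$ and with addition
$$(x,y,z)\oplus(x',y',z')=(x+x',\,y+y'+2xx',\,z+z').$$
For $\tau\in\Q$, define a bijection $\varphi_\tau$ of $D$ by
$$\varphi_\tau(x,y,z)=(x,\;y+2\tau x,\;z+\tau(x^2-y)).$$
The third component of
$\varphi_\tau(x,y,z)\circ\varphi_\tau(x',y',z')$ is
$$z+z'+yx'+\tau((x+x')^2-y-y'),$$
and it follows that $\varphi_\tau$ preserves $\circ$. Owing to the
form $b$, the map $(x,y,z)\mapsto x^2-y$ is a homomorphism from
$(D,\oplus)$ to $\Q$. So $\varphi_\tau$ also preserves $\oplus$, and
it is an automorphism of the left brace $D$. For $\tau\neq0$ this
would fail if $b$ were replaced by zero.

For every odd prime $p$, the set
$$D_p=p^{-1}\Z_{(p)}\times p^{-2}\Z_{(p)}\times p^{-3}\Z_{(p)}$$
is a subbrace of $D$, and so is $\Z_{(2)}^3$. Put
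$$G_1=\{g\in\Z_{(2)}^3\mid\varphi_{1/p^2}(g)\in D_p
\mbox{ for all odd primes }p\}.$$

\begin{theorem}\label{nottwosided}
The group $G_1$ is torsion-free, nilpotent of class two and of rank
three. It is the multiplicative group of a left brace, but it is not
the multiplicative group of a two-sided brace.
\end{theorem}

\begin{proof}
The set $G_1$ is an intersection of subbraces of $D$, so it is a
left brace. For every odd prime $p$ we have
$\varphi_{1/p^2}(\Z_{(p)}^3)\subseteq D_p$. Hence
$\Z^3\subseteq G_1$, which proves the first assertion. The elements
$$u_p=(0,\,p^{-2},\,p^{-4}),\qquad
w_p=(p^{-1},\,-2p^{-3},\,-p^{-4}-2p^{-5})$$
are mapped by $\varphi_{1/p^2}$ to $(0,p^{-2},0)$ and
$(p^{-1},0,0)$, and their components are integral at all the other
primes. So they lie in $G_1$. Note also that $(0,0,z)\in G_1$ if and
only if
\begin{equation}\label{center}
z\in\Z_{(2)}\quad\mbox{and}\quad p^3z\in\Z_{(p)}
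\mbox{ for all odd primes }p.
\end{equation}

Suppose that $G_1=(R,\circ)$ for a radical ring $R$. By Proposition
\ref{leftnilpotent}, $R$ is nilpotent. By Lemma \ref{torsionfree}
and Proposition \ref{polynomial}, $R$ embeds in the algebra
$\Q\otimes R$, which has dimension three. This nilpotent algebra is
not commutative, so it is not generated by one element. Therefore
its square has dimension at most one, and $R^3=0$.

It follows that $r\circ g=r+g=g\circ r$ for all $r\in R^2$ and
$g\in R$. So $R^2$ is central in $G_1$, and the product in the ring
$R$ has the form $gh=(0,0,\beta(g,h))$. The map
$\beta\colon G_1\times G_1\longrightarrow\Q$ is a group homomorphism
in each variable, and its values satisfy (\ref{center}). A
homomorphism $G_1\longrightarrow\Q$ vanishes on the commutator
$(0,0,1)$, and hence on the center. Thus $\beta$ is given by a
rational bilinear form in the first two components. For
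$g=(x,y,z)$, write
$$\beta(g,g)=q_0x^2+q_1xy+q_2y^2,\qquad q_0,q_1,q_2\in\Q.$$
Applying (\ref{center}) to $\beta(u_p,u_p)$, we get
$q_2/p\in\Z_{(p)}$ for all odd primes $p$. Hence $q_2=0$. Applying
it to $\beta(w_p,w_p)$, we then get $pq_0-2q_1/p\in\Z_{(p)}$ for all
odd primes $p$. Hence $q_1=0$, that is,
$$\beta(a_2,a_1)+\beta(a_1,a_2)=0.$$
On the other hand,
$a_2\circ a_1=(a_1\circ a_2)\circ(a_2a_1-a_1a_2)$ in $R$, while
$a_2\circ a_1=(a_1\circ a_2)\circ(0,0,1)$ in $N$. So
$$\beta(a_2,a_1)-\beta(a_1,a_2)=1.$$
Therefore $\beta(a_2,a_1)=\frac12$, which contradicts
(\ref{center}).
\end{proof}

To exclude all left braces, we adjoin roots in three directions. Let
$$a_3=a_1\circ a_2\circ a_2\circ a_1=(2,2,2).$$
Note that $\log a_3=2(\log a_1+\log a_2)$. Divide the set of odd
primes into three disjoint infinite sets $\Pi_1,\Pi_2,\Pi_3$, and
let $G_2$ be the subgroup of $N$ generated by the elements
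$$a_i^{1/p}=\exp(\tfrac1p\log a_i),\qquad i=1,2,3,\quad p\in\Pi_i.$$
Explicitly, these are $(1/p,0,0)$, $(0,1/p,0)$ and
$(2/p,2/p,2/p^2)$, respectively. Since $\Z^3\subseteq G_2$, this
group is torsion-free, of class two and of rank three.

\begin{theorem}\label{nobrace}
The group $G_2$ is not the multiplicative group of any left brace.
More precisely, let $F$ be a free abelian group.
\begin{enumerate}[(i)]
\item $G_2\times F$ is not the multiplicative group of a left
nilpotent left brace.
\item If $F$ has finite rank, then $G_2\times F$ is not the
multiplicative group of a left brace.
\item If $F$ has infinite rank, then $G_2\times F$ is the
multiplicative group of a two-sided brace.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (iii) follows from Theorem \ref{stable}, because $G_2$ is
countable. Part (ii) follows from (i) and Proposition
\ref{leftnilpotent}, and the case $F=0$ is the first assertion. So
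it remains to prove (i).

Put $G=G_2\times F$. Its Lie algebra is
$\lie=\Q^3\oplus(\Q\otimes F)$. We take coordinates with respect to
the standard basis of $\Q^3$ and a basis of $F$. We claim that
\begin{equation}\label{bound}
\mbox{all coordinates of $\log g$ lie in }p^{-1}\Z_{(p)},
\end{equation}
for every $g\in G$ and every odd prime $p$. Let $p\in\Pi_i$, let
$v\in\Z^2$ consist of the first two components of $a_i$, and put
$M=\Z_{(p)}^2+\Z_{(p)}p^{-1}v$. The determinant of any two vectors
of $M$ lies in $p^{-1}\Z_{(p)}$. Since $p$ is odd,
$\exp(M\times p^{-1}\Z_{(p)})$ is therefore a subgroup of $N$. It
contains all the generators of $G_2$, and (\ref{bound}) follows.

Suppose that $G=(B,\circ)$ for a left nilpotent left brace $B$, and
use the notation of Section \ref{structure}. Put
$L_i=L_{\log a_i}$. We shall prove that
\begin{equation}\label{square}
L_i^2e=0,\quad\mbox{for }i=1,2,3.
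\end{equation}
Assume that this fails for some $i$. Let $k\geq2$ be the largest
integer such that $w=L_i^ke\neq0$. For $p\in\Pi_i$ we have
$a_i^{1/p}\in G$, and hence
$$p^{-k}w=(\exp(p^{-1}L_i)-1)^ke=(\rho(a_i^{1/p})-1)^ke\in B.$$
Since $k\geq2$, the element $g_p=p^{-2}w$ also lies in $B$. Regarded
as an element of $G$, it satisfies $\rho(g_p)e=e+p^{-2}w$. Let
$P(t)$ be the polynomial given by Proposition \ref{polynomial}(iii)
for $w$. By part (i) of that proposition,
$$\log g_p=P(p^{-2}),\quad\mbox{for all }p\in\Pi_i.$$
As $w\neq0$, the polynomial $P$ is not constant. So one of its
coordinates is a rational polynomial of degree $d\geq1$. For all but
finitely many primes $p$, the value of this coordinate at $p^{-2}$
has $p$-adic valuation $-2d\leq-2$. Since $\Pi_i$ is infinite, this
contradicts (\ref{bound}). Thus (\ref{square}) holds.

By (\ref{square}), $e+a_i=\rho(a_i)e=e+L_ie$. Moreover,
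$L_3=2(L_1+L_2)$. Using (\ref{square}) for $i=3$, we get
$$\rho(a_3^{1/2})e=e+\tfrac12L_3e=e+(a_1+a_2)=\rho(a_1+a_2)e,$$
where $a_3^{1/2}\in G^{\Q}$ and the sum $a_1+a_2$ is taken in the
left brace $B$. Proposition \ref{polynomial}(i) now gives
$a_3^{1/2}=a_1+a_2\in G$. But $a_3^{1/2}=(1,1,\frac12)$, whereas all
the generators of $G_2$ lie in the subgroup $\Z_{(2)}^3$ of $N$.
This contradiction proves (i).
\end{proof}

\begin{remark}
{\rm By Theorem \ref{nobrace}, $G_2$ is not the permutation group of
any involutive non-degenerate solution of the YBE. However, all its
finitely generated subgroups are adjoint groups of radical rings, by
\cite{AW}, and so is $G_2\times F$ if $F$ has infinite rank. Hence
the class of multiplicative groups of left braces is closed neither
under unions of chains nor under direct factors, and the same holds
for two-sided braces. Part (i) also shows that the rings in Theorem
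\ref{stable} cannot in general be chosen nilpotent. Finally, the
rank of our examples is minimal, since a torsion-free nilpotent
group of rank at most two is abelian.}
\end{remark}

\begin{thebibliography}{99}
\itemsep=-2pt

\bibitem{AFG} B. Amberg, S. Franciosi and F. de Giovanni, Products
of Groups, Clarendon Press, Oxford, 1992.

\bibitem{AW} J. C. Ault and J. F. Watters, Circle groups of
nilpotent rings, Amer. Math. Monthly 80 (1973), 48--52.

\bibitem{B16} D. Bachiller, Counterexample to a conjecture about
braces, J. Algebra 453 (2016), 160--176.

\bibitem{BCJ} D. Bachiller, F. Ced\'o and E. Jespers, Solutions of
the Yang--Baxter equation associated with a left brace, J. Algebra
463 (2016), 80--102.

\bibitem{CCS} F. Catino, I. Colazzo and P. Stefanelli, Regular
subgroups of the affine group and asymmetric product of radical
braces, J. Algebra 455 (2016), 164--182.

\bibitem{CedoSurvey} F. Ced\'o, Left braces: solutions of the
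Yang--Baxter equation, Adv. Group Theory Appl. 5 (2018), 33--90.

\bibitem{CJOComm} F. Ced\'o, E. Jespers and J. Okni\'nski, Braces
and the Yang--Baxter equation, Commun. Math. Phys. 327 (2014),
101--116.

\bibitem{CJR} F. Ced\'o, E. Jespers and \'A. del R\'{\i}o,
Involutive Yang--Baxter groups, Trans. Amer. Math. Soc. 362 (2010),
2541--2558.

\bibitem{CO24} F. Ced\'o and J. Okni\'nski, New simple solutions of
the Yang--Baxter equation and their permutation groups, arXiv
preprint, January 2024.

\bibitem{CO25} F. Ced\'o and J. Okni\'nski, New classes of IYB
groups, arXiv:2502.14805.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev,
Set-theoretical solutions to the quantum Yang--Baxter equation, Duke
Math. J. 100 (1999), 169--209.

\bibitem{FGH} D. Fried, W. Goldman and M. W. Hirsch, Affine
manifolds with nilpotent holonomy, Comment. Math. Helv. 56 (1981),
487--523.

\bibitem{GHP} R. Grizzard, P. Habegger and L. Pottmeyer, Small
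points and free abelian groups, Int. Math. Res. Not. (2015),
10657--10679.

\bibitem{HP} A. W. Hales and I. B. S. Passi, The second augmentation
quotient of an integral group ring, Arch. Math. (Basel) 31 (1978),
259--265.

\bibitem{Hig} G. Higman, The units of group-rings, Proc. London
Math. Soc. (2) 46 (1940), 231--248.

\bibitem{Kh} E. I. Khukhro, $p$-Automorphisms of Finite $p$-Groups,
Cambridge University Press, Cambridge, 1998.

\bibitem{MBJ} H. Meng, A. Ballester-Bolinches and P.
Jim\'enez-Seral, Finite soluble groups with Sylow subgroups of class
at most two are IYB-groups, arXiv:2611.11451.

\bibitem{R07} W. Rump, Braces, radical rings, and the quantum
Yang--Baxter equation, J. Algebra 307 (2007), 153--170.

\bibitem{St} J. Stepr\=ans, A characterization of free abelian
groups, Proc. Amer. Math. Soc. 93 (1985), 347--349.

\bibitem{V19} L. Vendramin, Problems on skew left braces, Adv. Group
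Theory Appl. 7 (2019), 15--37; arXiv:1807.06411.

\bibitem{W} J. F. Watters, On the adjoint group of a radical ring,
J. London Math. Soc. 43 (1968), 725--729.

\end{thebibliography}

\end{document}
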